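\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ham}{\mathcal{H}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A short proof of the separation theorem for the fractional Haemers bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bukh and Cox proved that, over each field of positive characteristic, some graph has fractional Haemers bound smaller than both its Lov\'asz theta function and its Haemers bound over every field. This note gives a one-page proof from the definitions, in which a single graph on $42$ vertices serves for all fields. The same idea shows that the ratio can be arbitrarily large, answering a question of Bukh and Cox.
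\end{abstract}

\maketitle

\section{Introduction}

The \emph{strong product} $G\boxtimes H$ has vertex set $V(G)\times V(H)$, two distinct pairs being adjacent when they are equal or adjacent in each coordinate. The \emph{Shannon capacity}~\cite{shannon} measures the growth of the independence number $\alpha$ under this product:
\[
\Theta(G):=\sup_n\alpha(G^{\boxtimes n})^{1/n}.
\]
Its classical upper bounds are Lov\'asz's theta function $\vartheta(G)$~\cite{lovasz} and Haemers' rank bound $\ham(G;\F)$ over a field $\F$~\cite{haemers}. Blasiak~\cite{blasiak} introduced a fractional version $\ham_f(G;\F)$ of the latter. All three are defined in Section~\ref{sec:defn}.

The separation theorem of Bukh and Cox~\cite[Theorem~2]{bc} says that $\ham_f$ can beat all of the classical bounds at once: for each field $\F$ of positive characteristic, there is an explicit graph $G$ such that $\ham_f(G;\F)<\min\{\ham(G;\F'),\vartheta(G)\}$ for every field $\F'$. We give a short proof of this theorem, with a graph that does not depend on $\F$ and with no restriction on the characteristic.

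\begin{theorem}\label{thm:main}
There is an explicit graph $G$ on $42$ vertices such that, for all fields $\F$ and $\F'$,
\[
\ham_f(G;\F)\leq\frac{15}{2}<9\leq\min\{\ham(G;\F'),\vartheta(G)\}.
\]
\end{theorem}

Write $mH$ for $m$ disjoint copies of $H$, and $G\vee H$ for the \emph{join}, which is the disjoint union of $G$ and $H$ together with all edges between them. Our graph is $S\vee 3C_5$, where $S$ is the complement of the Schl\"afli graph. A join inherits a lower bound from \emph{either} side, and an upper bound on $\ham_f$ that holds for both sides holds for the join. So $S$ can take care of $\vartheta$ and the pentagons can take care of $\ham$, independently of each other.

The proof in~\cite{bc} instead takes the strong product of $C_5^{\boxtimes3}$ with a large set-intersection graph chosen according to the characteristic. It relies on the multiplicativity of $\ham_f$, on the exact value of $\ham_f(C_5;\F')$, and on an asymptotic analysis of Schrijver's linear program for the Johnson scheme. We need none of these.

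\medskip
\textbf{Remark.} The closest earlier argument is that of Hu, Tamo and Shayevitz~\cite[Example~3]{hts}. It is stated over $\R$, though it carries over to other fields. The idea of combining odd cycles with $S$, which is Haemers' original example~\cite{haemers}, is theirs. They use a disjoint union, so all three parameters must be estimated on both parts. Accordingly they quote Tims' result~\cite{tims} that $\ham(S;\F')\geq7$ over every field, the value of $\vartheta$ on odd cycles, and the additivity of $\vartheta$. The join removes these three inputs, and we check what remains directly. The behavior of joins is itself elementary and has known analogues in index coding~\cite{ak}; our contribution is to use it here.

\medskip
Since the two sides do not interact, each can be replaced by a more extreme example. This gives the separation asked for in the second open question of~\cite{bc}.

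\begin{theorem}\label{thm:ratio}
For every $\epsilon>0$, there is an explicit graph $G$ such that, for all fields $\F$ and $\F'$,
\[
\ham_f(G;\F)<\epsilon\cdot\min\{\ham(G;\F'),\vartheta(G)\}.
\]
\end{theorem}

After the definitions in Section~\ref{sec:defn}, we prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:ratio} in Section~\ref{sec:ratio}. Section~\ref{sec:mult}, which neither proof uses, recalls why $\ham_f$ is multiplicative and bounds $\Theta$. Section~\ref{sec:conclusion} poses two questions.

\section{The fractional Haemers bound}\label{sec:defn}

Throughout, \emph{nonadjacent} vertices are distinct. A \emph{$d$-representation} of $G$ over $\F$ is a matrix $M=(M_{uv})_{u,v\in V(G)}$ of $d\times d$ blocks over $\F$, with $M_{vv}=I_d$ for all $v$ and $M_{uv}=0$ for nonadjacent $u,v$. When $d=1$, we say that $M$ \emph{fits} $G$. The bound $\ham(G;\F)$ is the least rank of a matrix that fits $G$, and $\ham_f(G;\F)$ is the infimum of $\rank(M)/d$ over all $d$ and all $d$-representations $M$.

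A matrix has rank at most $n$ exactly when it factors as $A^TB$, where $A$ and $B$ have $n$ rows. Thus a $d$-representation of rank at most $n$ amounts to matrices $A_v,B_v\in\F^{n\times d}$ with
\begin{equation}\label{eq:rep}
A_v^TB_v=I_d\quad\text{for all }v,\qquad A_u^TB_v=0\quad\text{for nonadjacent }u,v.
\end{equation}
As in~\cite{bc}, we call such a family an \emph{$(n,d)$-representation}.

Finally, $\vartheta(G)$ is the minimum of $\max_v\ip{x_v}{y}^{-2}$ over real unit vectors $y$ and $(x_v)_{v\in V(G)}$ such that $x_u\perp x_v$ for nonadjacent $u,v$. Restricting the matrix or the vectors shows that neither $\ham$ nor $\vartheta$ increases on passing to an induced subgraph.

\begin{obs}\label{obs:build}
The following hold over every field.
\begin{enumerate}
\item A graph with an $(n,1)$-representation has an $(m,d)$-representation whenever $m\geq nd$.
\item If a list of $n$ cliques covers each vertex of $G$ exactly $d$ times, then $G$ has an $(n,d)$-representation.
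\item If $G$ and $H$ have $(n,d)$-representations, then so does $G\vee H$.
\end{enumerate}
\end{obs}
\begin{proof}
(1) Pad $A_v\otimes I_d$ and $B_v\otimes I_d$ with zero rows.

(2) Let the columns of $A_v=B_v$ be the standard basis vectors indexed by the cliques containing~$v$. Nonadjacent vertices share no clique.

(3) Keep the given matrices. Condition~\eqref{eq:rep} asks nothing of two vertices on opposite sides.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The next lemma is Haemers' example~\cite{haemers}. We obtain both of its inequalities from one classical set of $27$ roots of $E_7$, the second by Lov\'asz's tensor argument~\cite{lovasz}. No facts about root systems or strongly regular graphs are used.

\begin{lemma}\label{lem:S}
There is an explicit graph $S$ on $27$ vertices with $\ham(S;\F)\leq7$ for every field $\F$, and with $\vartheta(S)\geq9$.
\end{lemma}
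\begin{proof}
In $\R^7$, put $h=\frac12(e_1+\dots+e_6)$. The vertices of $S$ are the $15+12$ vectors
\[
c_{ij}=e_i+e_j\quad(1\leq i<j\leq6),\qquad
a_{k\sigma}=h-e_k+\tfrac{\sigma}{\sqrt2}e_7\quad(1\leq k\leq6,\ \sigma=\pm1),
\]
and two of them are adjacent when they are orthogonal. We have $\|h\|^2=\frac32$ and $\ip vh=1$ for every vertex $v$. Moreover,
\[
\ip{c_{ij}}{c_{kl}}=|\{i,j\}\cap\{k,l\}|,\qquad
\ip{c_{ij}}{a_{k\sigma}}=1-\delta_{ik}-\delta_{jk},\qquad
\ip{a_{k\sigma}}{a_{l\tau}}=\delta_{kl}+\delta_{\sigma\tau}.
\]
Hence $\ip vv=2$ for every $v$, and $\ip uv=1$ for nonadjacent $u,v$.

It follows that the integer matrix with entries $\ip uv-1=\ip u{v-h}$ fits $S$ and has real rank at most $7$. Its $8\times8$ minors vanish in $\Z$, so its rank is at most $7$ over every field.

Now let $y$ and $(x_v)$ be as in the definition of $\vartheta(S)$. For distinct $u,v$, either $u\perp v$ or $x_u\perp x_v$, so the vectors $x_v\otimes v/\sqrt2$ are orthonormal. By Bessel's inequality,
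\[
\frac32=\|y\otimes h\|^2\geq\frac12\sum_v\ip{x_v}{y}^2\ip vh^2=\frac12\sum_v\ip{x_v}y^2.
\]
Therefore $\ip{x_v}y^2\leq3/27$ for some $v$, and $\vartheta(S)\geq9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=S\vee3C_5$. Then $\vartheta(G)\geq\vartheta(S)\geq9$.

Suppose that $M$ fits $C_5$ over $\F'$, with the vertices labeled cyclically by $\Z_5$. For $i\neq j$, one of $i-j$ and $2i-2j$ equals $\pm2$, so $M_{ij}M_{2i,2j}=0$. Thus Shannon's five pairs $(i,2i)$ index a copy of $I_5$ in $M\otimes M$. This gives $\rank(M)^2\geq5$, so $\rank(M)\geq3$. A matrix fitting $3C_5$ is block diagonal, whence $\ham(G;\F')\geq\ham(3C_5;\F')\geq9$.

For the upper bound, apply the three parts of Observation~\ref{obs:build} in turn. The graph $S$ has a $(7,1)$-representation over $\F$, and hence a $(15,2)$-representation. The graph $3C_5$ also has a $(15,2)$-representation, since its $15$ edges cover each vertex twice. So their join has one too, and $\ham_f(G;\F)\leq15/2$.
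\end{proof}

\section{Proof of Theorem~\ref{thm:ratio}}\label{sec:ratio}

We replace $S$ by a power of itself, and the pentagon by a graph with bounded fractional clique cover number and large Haemers bound over every field. Complements of suitable Kneser graphs would do, by the topological bound of Alishahi and Meunier~\cite{am}. We give an elementary construction instead. It is a variant of the shift graphs of Erd\H{o}s and Hajnal~\cite{eh}, and its cliques come from a permutation argument in the style of Lubell~\cite{lubell}. For earlier work on the Haemers bound of graphs of this kind, see~\cite{ch}.

\begin{lemma}\label{lem:D}
For every positive integer $r$, there are an explicit graph $D$ and a positive integer $d$ such that
\begin{enumerate}
\item some list of $5d$ cliques covers each vertex of $D$ exactly $d$ times, and
\item $\ham(D;\F')>r$ for every field $\F'$.
\end{enumerate}
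\end{lemma}
\begin{proof}
By Ramsey's theorem, with any of its explicit bounds, choose $N$ so that every $r$-coloring of $\binom{[N]}{5r}$ is constant on the $5r$-subsets of some $7r$-set. The vertex set of $D$ is $\binom{[N]}{5r}$. For a vertex $v$, let $C(v)$ be its middle fifth, that is, the elements in positions $2r+1,\dots,3r$ when $v$ is listed in increasing order. Declare $u$ and $v$ \emph{nonadjacent} when $C(u)$ and $C(v)$ are disjoint subsets of $u\cap v$.

(1) For a permutation $\pi$ of $[N]$, let $Q_\pi$ consist of those $v$ for which the minimum of $\pi$ on $v$ is attained in $C(v)$. Each vertex lies in exactly $d=N!/5$ of these $N!$ sets. Suppose that $u,v\in Q_\pi$ are nonadjacent. The minimizers of $\pi$ on $u$ and on $v$ both lie in $u\cap v$, so they coincide. This contradicts $C(u)\cap C(v)=\emptyset$. Hence each $Q_\pi$ is a clique.

(2) Suppose that $M$ fits $D$ over $\F'$ and has rank at most $r$. To \emph{shift} a vertex $v$ is to delete $\min v$ and add an element of $[N]$ larger than $\max v$. Let $U_t(v)$ be the span of the rows of $M$ indexed by the vertices reachable from $v$ in at most $t$ shifts. The $r+1$ spaces $U_0(v)\subseteq\dots\subseteq U_r(v)$ have dimensions between $1$ and $r$. We may therefore color $v$ by some $t\in\{0,\dots,r-1\}$ with $U_t(v)=U_{t+1}(v)$.

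Choose $b_1<\dots<b_{7r}$ whose $5r$-subsets all have the same color $t$. For $0\leq i\leq2r$, put $v_i=\{b_{i+1},\dots,b_{i+5r}\}$. Since $v_{i+1}$ is a shift of $v_i$,
\[
U_t(v_{i+1})\subseteq U_{t+1}(v_i)=U_t(v_i)\qquad(0\leq i<2r).
\]
In particular, the row indexed by $w=v_{2r}$ lies in $U_t(v_0)$.

On the other hand, let $u$ be obtained from $v_0$ by $s\leq t<r$ shifts. The smallest elements of $u$ are $b_{s+1},\dots,b_{5r}$, so
\[
C(u)=\{b_{2r+s+1},\dots,b_{3r+s}\}\qquad\text{and}\qquad C(w)=\{b_{4r+1},\dots,b_{5r}\}
\]
are disjoint subsets of $\{b_{2r+1},\dots,b_{5r}\}\subseteq u\cap w$. Thus $M_{uw}=0$. Every vector in $U_t(v_0)$ therefore vanishes in coordinate $w$, contradicting $M_{ww}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Choose positive integers $r,k$ with $r>5/\epsilon$ and $(9/7)^k>5/\epsilon$, and put $m=7^k$. With $D$ and $d$ as in Lemma~\ref{lem:D}, let
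\[
G=S^{\boxtimes k}\vee mD.
\]
The $k$th Kronecker power of the matrix in Lemma~\ref{lem:S} fits $S^{\boxtimes k}$ and has rank at most $m$. The graph $mD$ has a list of $5md$ cliques covering each vertex exactly $d$ times. By Observation~\ref{obs:build}, $G$ has a $(5md,d)$-representation, so $\ham_f(G;\F)\leq5m$.

A matrix fitting $mD$ is block diagonal, so $\ham(G;\F')>rm>5m/\epsilon$. Finally, $\vartheta$ is multiplicative under the strong product~\cite[Theorem~7]{lovasz}, so $\vartheta(G)\geq\vartheta(S)^k\geq9^k>5m/\epsilon$.
\end{proof}

\section{Multiplicativity and the Shannon capacity}\label{sec:mult}

For completeness, we prove the two general properties of $\ham_f$ that make the separation relevant to the Shannon capacity. The argument in this section is that of~\cite{bc} in condensed form, and we claim no novelty for it. Fix a field and omit it from the notation.

\begin{prop}[Bukh and Cox~\cite{bc}; Blasiak~\cite{blasiak}]
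All graphs $G,H$ satisfy
\[
\ham_f(G\boxtimes H)=\ham_f(G)\,\ham_f(H),
\]
and $\Theta(G)\leq\ham_f(G)\leq\ham(G^{\boxtimes k})^{1/k}$ for every positive integer $k$.
\end{prop}
\begin{proof}
The Kronecker product of a $d$-representation of $G$ and a $d'$-representation of $H$ is a $dd'$-representation of $G\boxtimes H$. Ranks multiply, so $\ham_f(G\boxtimes H)\leq\ham_f(G)\ham_f(H)$.

Conversely, take an $(n,d)$-representation of $G\boxtimes H$, and let $r$ be the least rank of a $d$-representation of $H$. For $v\in V(G)$, place the matrices $A_{(v,x)}$, $x\in V(H)$, side by side to form $A_v$, and form $B_v$ likewise. Then $A_v^TB_v$ is a $d$-representation of $H$, so it has rank at least $r$, and there are matrices $P_v,R_v$ with $(A_vP_v)^T(B_vR_v)=I_r$. As $A_u^TB_v=0$ for nonadjacent $u,v$, the pairs $(A_vP_v,B_vR_v)$ form an $(n,r)$-representation of $G$. Hence $\frac nd=\frac nr\cdot\frac rd\geq\ham_f(G)\ham_f(H)$.

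An independent set of size $a$ indexes a copy of $I_{ad}$ in any $d$-representation, so $\alpha\leq\ham_f\leq\ham$. Apply this to $G^{\boxtimes k}$ for each $k$ and take $k$th roots.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Two questions about the size of the examples remain.
\begin{itemize}
\item How few vertices can a graph have if $\ham_f(G;\F)<\min\{\ham(G;\F'),\vartheta(G)\}$ for all $\F$ and $\F'$? Ours was chosen for ease of verification. A computer-assisted example on $28$ vertices is given in~\cite{hts} for $\F=\R$ and $\F=\F_{11}$.
\item Can the graph in Theorem~\ref{thm:ratio} have a number of vertices polynomial in $1/\epsilon$? The side $S^{\boxtimes k}$ already does, so only the graph of Lemma~\ref{lem:D} would need to be replaced.
\end{itemize}

\end{document}
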